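# Two-Loop Crossover of Spin Correlations in the Square-Lattice Quantum Heisenberg Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the correlation length $\xi$ and the staggered structure factor $S_0$ of the spin-$S$ square-lattice Heisenberg antiferromagnet throughout the crossover from renormalized classical (RC) to classical behavior, one order beyond the existing theory. The coefficient of $T/2\pi\rho_s$ in $\xi$ becomes an explicit function of $c/T$. It has the known values $1/2$ and $0.574$ at the two ends, but rises to about $1.4$ between them. We also obtain $S_0/\xi^2$ through relative order $(T/\rho_s)^2$. This accounts for the factor of two between series estimates of its universal amplitude at $S=1/2$ and $S=\infty$.

---

The square-lattice antiferromagnet

$$H=J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j \tag{1}$$

has a correlation length that grows exponentially on cooling. Chakravarty, Halperin, and Nelson [1] explained this RC behavior by a reduction to the classical $\sigma$ model. Hasenfratz and Niedermayer [2] then found

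$$\xi=\frac e8\,\frac{c}{2\pi\rho_s}\,e^{1/t}\left[1-\frac t2+\dots\right],\qquad t=\frac{T}{2\pi\rho_s}. \tag{2}$$

Here $\rho_s$ and $c$ are the ground-state stiffness and spin-wave velocity, and the lattice constant is unity.

Elstner, Sokol, Singh, Greven, and Birgeneau [3] showed that Eq. (2) fails at accessible temperatures for $S>1/2$. They attributed this to a crossover, at $T\sim JS$, to the classical lattice magnet. They also found that the supposedly universal amplitude of $S_0/\xi^2$ differs by a factor of two between $S=1/2$ and $S=\infty$, and left the cause open.

Hasenfratz [4] made the crossover quantitative at one loop, multiplying Eq. (2) by a factor $e^{-C}$. Simulations support his result [5]. Beard, Cuccoli, Vaia, and Verrucchi [6] rewrote it in terms of a classical magnet with an effective exchange. None of these works determines the term of order $t$ within the crossover. Hasenfratz kept the RC coefficient $1/2$, although the classical one is $0.574$ [7], and he posed the next order as an open problem.

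Here we calculate that order. We expand in $1/S$ at fixed

$$x=\sqrt2\,c/T ,$$

so that $t=O(1/S)$. The RC regime is $x\to\infty$ and the classical regime is $x\to0$. As in Refs. [2,4], the method is perturbative matching, and we do not claim rigorous bounds on the remainders.

To state the result, let $\int$ denote the Brillouin-zone average. Put $\gamma=(\cos k_x+\cos k_y)/2$, $u=1-\gamma^2$, and $\nu=2\pi l/x$ with integer $l$. The one-loop functions are

$$\phi(u)=\frac1x\sum_{l\ne0}\frac1{\nu^2+u}=\frac{\coth(x\sqrt u/2)}{2\sqrt u}-\frac1{xu},$$

$$r=\int\phi,\qquad w=\frac1x+\int u\phi,\qquad v=\int(1+u)\,\partial_u(u\phi). \tag{3}$$

At $x=\infty$ the first two are the usual spin-wave constants $r_\infty=0.69660$ and $w_\infty=0.42103$.

There is one two-loop integral. Its three lines have momenta and frequencies summing to zero. With $s_j=\sin k_{jx}$, $\Delta_j=\nu_j^2+\mu^2-\gamma_j^2$, and an infrared regulator $\mu>1$, it is

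$$Y=\frac1{x^2}\sum_{l_1,l_2}\iint\frac{V}{\Delta_1\Delta_2\Delta_3},$$

$$V=s_3^2\left[\mu(\mu^2+\nu_1\nu_2)+\gamma_1\gamma_2\gamma_3\right]+s_1s_2\left[\gamma_3(\mu^2+\nu_1\nu_2)+\mu\gamma_1\gamma_2\right]. \tag{4}$$

We define its finite part $y(x)$ by setting $\mu=1$, omitting the term with all $l_j=0$, and making one subtraction. A term with exactly one static line has the form $\int F({\bf k})/u$, and we replace it by $\int[F({\bf k})-F(0)]/u$. This converges because $F$ is smooth, even, and periodic under ${\bf k}\to{\bf k}+{\bf Q}$, where ${\bf Q}=(\pi,\pi)$. Finally, let

$$a_1=r+w-\frac1x,\qquad a_2=r^2+2w(v-r)-y,\qquad A=\frac{\pi x}2\,[a_1(\infty)-a_1(x)]. \tag{5}$$

Our main result is

$$\boxed{\;\xi=\frac e8\,\frac c{2\pi\rho_s}\,e^{1/t-C(x)}\left[1-B(x)\,t+O(t^2)\right]\;} \tag{6}$$

where $C=\pi/2+\ln4x-A$ is Hasenfratz's function, and

$$\boxed{\;B(x)=b+A-\frac\pi2\,w_\infty x^2A'+\frac{\pi^2x^2}4\,[a_2(\infty)-a_2(x)]\;} \tag{7}$$

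with $b=\pi^2/6+(1-\pi)/2=0.57414$.

The derivation rests on the fact that modes of nonzero frequency are short-ranged on the scale of $\xi$. At long distances the model is therefore equivalent to a classical nearest-neighbor magnet of unit spins, with some exchange $\rho_e$ and moment $N_e$. We fix both parameters by matching the helicity modulus $\rho$ and the staggered magnetization $M$ in a weak staggered field $h$. Terms vanishing as $h\to0$ are dropped at each order.

Rotate one sublattice by $\pi$ about the $y$ axis, and consider

$$H_\lambda=-J\sum_{\langle ij\rangle}\left[\lambda(S^z_iS^z_j+S^x_iS^x_j)-S^y_iS^y_j\right]-h\sum_iS_i^z .$$

The physical model has $\lambda=1$. Let $f$ be the free energy per site and $\mathcal N$ the number of sites. A twist about the spin $y$ axis on the horizontal bonds gives

$$\rho=-\frac12\,\partial_\lambda f-\frac1{\mathcal N}\int_0^{1/T}\!d\tau\,\langle{\cal J}(\tau){\cal J}(0)\rangle,\qquad {\cal J}=J\sum_iS_i^z\left(S^x_{i+\hat x}-S^x_{i-\hat x}\right). \tag{8}$$

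We use symmetrically ordered Holstein–Primakoff variables. With $\tilde S=S+1/2$, $[q,p]=i$, and $n=(q^2+p^2)/2$,

$$S^z=\tilde S-n,\qquad S^x+iS^y=\sqrt{\tilde S}\,(q+ip)\left(1-\frac n{4\tilde S}\right)+O(S^{-3/2}). \tag{9}$$

From here through Eq. (16), all functions of $x$ are evaluated at the bare value $x_0=4J\tilde S/T$, and $\mu=1+h/4J\tilde S$. The harmonic Hamiltonian is $2J\tilde S\sum_{\bf k}(\alpha|q_{\bf k}|^2+\beta|p_{\bf k}|^2)$, where

$$\alpha=\lambda(1-\gamma)+\mu-1,\qquad\beta=\lambda+\gamma+\mu-1 .$$

Hence $\langle|q_{\bf k}|^2\rangle=\beta\,\Phi(\alpha\beta)$ and $\langle|p_{\bf k}|^2\rangle=\alpha\,\Phi(\alpha\beta)$, with $\Phi(u)=\phi(u)+1/(x_0u)$.

Let $Q_0,Q_1$ be the on-site and nearest-neighbor values of $\langle qq\rangle$, and $P_0,P_1$ those of $\langle pp\rangle$. Put $R=(Q_0+P_0)/2$ and $W=R-(Q_1-P_1)/2$. By Wick's theorem the quartic terms contribute

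$$\begin{aligned}f_4&=-J\left[2\lambda R^2+\lambda(Q_1^2+P_1^2)-\lambda(R+Q_0)Q_1+(R+P_0)P_1\right]\\&=-2J\left[W^2+(\lambda-1)(R^2-RW+W^2)\right]+O\big((\lambda-1)^2\big).\end{aligned} \tag{10}$$

The second line uses $Q_0=P_0$ and $Q_1=-P_1$ at $\lambda=1$. At that point $W=\int(\mu-\gamma^2)\Phi\to w$ and $R\to R_0+r$. The static part is

$$R_0=\frac{4G_0}{x_0},\qquad G_0=\frac1{4\pi}\ln\frac{32}{m^2},$$

with $m^2=4(\mu-1)$ at harmonic order.

The density of states in $u$ is $1/\pi$ at $u=0$, so $(\mu-1)\int\Phi'\to-1/(2\pi x_0)$. The two derivatives that we need are therefore

$$\partial_\lambda W=\int\left[\left(1-\tfrac12\gamma^2\right)\Phi+(\mu-\gamma^2)(2\mu-\gamma^2)\Phi'\right]\to v-\frac{R+w}2+\frac1{2\pi x_0},$$

$$\partial_\mu W=\int\left[\Phi+2\mu(\mu-\gamma^2)\Phi'\right]\to x_0r'-R_0+\frac1{\pi x_0}. \tag{11}$$

Equation (10) also shows that the one-loop self-energy replaces $J\tilde S$ by $J(\tilde S-w)$. The physical screening mass is thus $m^2=h/[J(\tilde S-w)]$. Expressing $R_0$ through this mass absorbs exactly the last term in each line of Eq. (11). From now on $m$ denotes the physical mass.

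In the current, the constant part of $S^z$ cancels in the sum over sites. This leaves

$${\cal J}=-J\sqrt{\tilde S}\sum_in_i\,(q_{i+\hat x}-q_{i-\hat x}).$$

The $qq$, $pp$, and $qp$ propagators are $(\mu+\gamma)/\Delta$, $(\mu-\gamma)/\Delta$, and $\pm\nu/\Delta$. Terms that are odd under a shift of two momenta by ${\bf Q}$ integrate to zero. The direct contraction then gives the first term of $V$, and the exchange contraction gives the second. The current correlator in Eq. (8) equals $JY$. Collecting terms, with $M=-\partial_hf$,

$$\frac\rho J=\tilde S^2-\tilde S(R+w)+R^2-2wR+2wv-Y,$$

$$M=\tilde S-R+\frac w{\tilde S}\,(x_0r'-R_0). \tag{12}$$

We next isolate the infrared logarithm in $Y$. Set the momentum and frequency of one line to zero, and sum over the three choices of that line. At $\mu=1$ the numerator becomes $s^2(1+\gamma^2+\nu^2)$. Since $\partial\gamma/\partial k_x=-s/2$, an integration by parts gives

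$$\int\frac{s^2(1+\gamma^2+\nu^2)}{\Delta^2}=\int s^2\,\partial_\gamma\frac\gamma\Delta=2\int\frac{\gamma^2}\Delta . \tag{13}$$

Writing $Y_0$ for the fully static term, we obtain

$$Y=Y_0+2R_0\,(r-w+1/x_0)+y. \tag{14}$$

The classical magnet follows from the same calculation with all nonzero frequencies deleted. This is because Eq. (9) is also the expansion of area-preserving coordinates on the sphere. With $g=T/\rho_e$ and $Y_{\rm cl}=x_0^2Y_0/16$,

$$\frac\rho T=\frac1g-G_0-\frac14+g\left(G_0^2-\frac{G_0}2-Y_{\rm cl}\right),\qquad M=N_e\left(1-gG_0-\frac{g^2G_0}4\right). \tag{15}$$

Now insert Eq. (14) into Eq. (12) and compare with Eq. (15) at equal $m$. All dependence on $m$ cancels, as the equivalence of the two models requires. What remains is

$$\frac{\rho_e}J=\tilde S^2-\tilde Sa_1(x_0)+a_2(x_0)+O(S^{-1}),$$

$$N_e=\tilde S-r+\frac{w\,x_0r'}{\tilde S}+O(S^{-2}). \tag{16}$$

The term $a_1$ is that of Refs. [4,6]. The terms of the next order are new.

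The correlation length of the classical magnet is known [7,8]. With $t_e=T/2\pi\rho_e$,

$$\xi=\frac{e^{1-\pi/2}}{8\sqrt{32}}\;t_e\,e^{1/t_e}\left[1-b\,t_e+O(t_e^2)\right]. \tag{17}$$

This is the exponential length. The second-moment length used in Ref. [3] differs from it by less than $0.1\%$ [7].

At $T=0$, Eq. (12) gives $\rho_s/J=\tilde S^2-\tilde Sa_1(\infty)+a_2(\infty)$. The self-energy gives $c=2\sqrt2J(\tilde S-w_\infty)$. To the required order, therefore, $x_0-x=\pi w_\infty x^2t/2$ and $2\pi J/T=\pi^2x^2t/4$. Equation (16) becomes

$$\frac1{t_e}=\frac1t+A+t\left\{\frac\pi2w_\infty x^2A'-\frac{\pi^2x^2}4\,[a_2(\infty)-a_2(x)]\right\}. \tag{18}$$

Substituting this into Eq. (17), and using $c/2\pi\rho_s=xt/\sqrt2$, yields Eqs. (6) and (7).

The two ends of the crossover give independent tests of Eq. (12). Consider first $x\to\infty$. We separate zone-scale momenta from soft momenta $k\lesssim T/c$, and regulate the soft integrals in $d=2+\epsilon$ dimensions. Up to terms of order $x^{-3}$,

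$$R=r_\infty+R_s,\qquad w=w_\infty,\qquad v=v_\infty-\frac1{\pi x},\qquad Y=y_\infty+2(r_\infty-w_\infty)R_s+Y_s ,$$

where the last relation uses Eq. (13). The terms of order $S^0$ that are linear in $R_s$ cancel. The correction to $v$ replaces the bare velocity in $R_s$ by $c$. In each of the four soft regions of $Y$, the symmetrized numerator is $k_{3x}^2$. With $P=k^2+m^2+\omega^2$ and $\omega=2\pi lT/c$, we find

$$\frac\rho T=\frac{\rho_s}T-I+\frac T{\rho_s}\left(I^2-\frac2dK\right),$$

$$I=\sum_l\int\frac{d^dk}{(2\pi)^d}\frac1P,\qquad K=\sum_{l_1,l_2}\int\frac{d^dk_1\,d^dk_2}{(2\pi)^{2d}}\frac{k_3^2}{P_1P_2P_3}. \tag{19}$$

At $m=0$ the static integrals vanish, and Eq. (19) is the inverse bare coupling of the continuum $\sigma$ model. Since $\omega_1+\omega_2+\omega_3=0$, the scalar two-loop integral factorizes [9] as

$$\frac{d-2}{2(d-3)}\sum_{i<j}\frac{I_iI_j}{\omega_i\omega_j},$$

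where $I_j$ is the one-loop integral of line $j$ and pairs containing a zero frequency are omitted. Writing $k_3^2=P_3-\omega_3^2$ then gives $K=I^2/(3-d)$.

At the $\overline{\rm MS}$ scale $\Lambda=T/c$ one has $I=1/(2\pi\epsilon)+O(\epsilon)$. Subtracting the poles leaves the renormalized coupling $\bar g=2\pi\bar t$, with $1/\bar t=1/t-3t/4$. The continuum correlation length is [4,8]

$$\xi=\frac e{8\Lambda}\,\bar t\,e^{1/\bar t}\left(1+\bar t/4+\dots\right). \tag{20}$$

Hence $B(\infty)=3/4-1/4=1/2$. This recovers Eq. (2) directly from the spin Hamiltonian, which is the consistency test proposed in Ref. [4].

For the classical end, let $G({\bf r})$ be the massive static propagator. The static terms of Eq. (19) give, after minimal subtraction,

$$\frac\rho T=\frac1{\bar g(m)}+\bar g\left[m^2\!\int\! d^2r\,G^3-\frac1{16\pi^2}\right]. \tag{21}$$

On the lattice put $G_\pm=G({\bf r}\pm\hat x)$ and $\delta=G_++G_--2G$. Summation by parts gives

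$$Y_{\rm cl}=\sum(G+\delta)(G_+-G_-)^2=G_0^2-m^2\sum G^3-\sum G\delta^2-\frac13\sum\delta^3 .$$

As $m\to0$, $\delta$ is odd under interchange of the axes except at the origin, so $\sum\delta^3=-1/8$. Parseval's identity gives $\sum\delta^2=1/2-1/(2\pi)$. It remains to find $\sum\psi\delta^2$, where $\psi=G_0-G$.

On the plaquette centered at ${\bf X}$, let $\bar\psi$, $(\psi_x,\psi_y)$, and $\eta$ be the mean, mean gradient, and mixed second difference of $\psi$. Summation by parts gives

$$\sum\psi\delta^2=-\sum(\bar\psi\eta^2+3\psi_x\psi_y\eta).$$

Moreover ${\bf X}\cdot(\psi_x,\psi_y)=1/(2\pi)$. Indeed, its Fourier transform is the curl of the gradient of $\arg[\sin(k_x/2)+i\sin(k_y/2)]$, which is $2\pi$ times a delta function.

Now sum the lattice identity $\psi\,({\bf r}\cdot\nabla\psi)\nabla^2\psi=0$ by parts, using central differences and a smooth cutoff. The bulk summand is proportional to

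$$\bar\psi\eta^2+3\psi_x\psi_y\eta+\frac1{2\pi}\left(\psi_x^2+\psi_y^2+\tfrac32\eta^2\right).$$

The Dirichlet energy $\psi_x^2+\psi_y^2+\eta^2/2$ cancels the surface term, where $\psi\simeq(\ln|{\bf r}|)/2\pi+\text{const}$. Since $\sum\eta^2=1/2-\sum\delta^2=1/(2\pi)$, we get $\sum\psi\delta^2=1/(4\pi^2)$.

Equating Eqs. (15) and (21) now gives, at $\Lambda=\sqrt{32}$,

$$\frac1{\bar t}=\frac1{t_e}-\frac\pi2-\left(\frac34+\frac{\pi^2}6\right)t_e .$$

Equation (20) then reproduces Eq. (17) with $b=\pi^2/6+(1-\pi)/2$. This agrees with the numerical coefficient of Ref. [7]. Analytic forms of the classical lattice coefficients were previously inferred from high-precision numerics [10].

To see how $B$ behaves between the limits, we expand the nonstatic propagators in $u/\nu^2$. Let $\sigma=(\sin^2k_x+\sin^2k_y)/2$. The terms of $y$ with one static line have $F=-F_1/\nu^2+F_2/\nu^4-F_3/\nu^6+\dots$. After symmetrizing the axes and dropping constants,

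$$F_1=\sigma-\tfrac12\gamma^2,\qquad F_2=2\sigma+\tfrac14\gamma^2\sigma-\tfrac54\gamma^2,$$

$$F_3=\tfrac{81}{32}\sigma+\tfrac{25}{64}\gamma^2\sigma+\tfrac1{32}\sigma^2-\tfrac{215}{128}\gamma^2-\tfrac18\gamma^4 .$$

The required integrals, $\int\sigma/u=2-4/\pi$ and $\int\sigma^2/u=32/(3\pi)-3$, follow from the lattice Green function.

The terms with no static line involve the sums of $1/(l_1l_2l_3^2)$, $1/(l_1l_2l_3)^2$, $1/(l_1l_2l_3^4)$, and $1/(l_1^3l_2l_3^2)$. These equal $-4\zeta(4)$, $2\zeta(6)$, $-4\zeta(6)$, and $-\zeta(6)$. Their momentum weights are $3/8$, $51/128$, $-45/128$, and $-70/128$, so together they contribute $-x^2/960+11x^4/241920$ to $y$. We arrive at

$$a_1=\frac{7x}{48}-\frac{89x^3}{46080}+\frac{311x^5}{7741440}+\dots,$$

$$a_2=\frac{\pi-1}{3\pi}+\left(\frac3{1280}+\frac1{80\pi}\right)x^2-\left(\frac{1857}{256}+\frac{545}{48\pi}\right)\frac{x^4}{30240}+\dots \tag{22}$$

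The ground-state expansion $\rho_s/J=S^2-0.1176S-0.0102+\dots$ [11] fixes $a_2(\infty)=0.2986$. These series and the two limits give

| $x$ | 0 | 0.5 | 1 | 1.5 | 2 | $\infty$ |
|---|---|---|---|---|---|---|
| $B$ | 0.574 | 1.19 | 1.40 | 1.39 | 1.3 | 1/2 |

The near equality of the end values is thus misleading. Hasenfratz evaluated $C$ at $4JS/T$ rather than at $x$. Allowing for this, his formula amounts to $B(1)=0.54$, whereas the correct value is $1.40$. The range $x\simeq2$ is that of $S=5/2$ near $T=JS^2$.

Equation (22) also bears on the empirical variable $\theta=T/JS(S+1)$ of Ref. [3], whose role in the large-$S$ limit is established in Ref. [12]. For $S\to\infty$ at fixed small $\theta$,

$$\frac{\rho_e}J=S(S+1)-\frac7{12\theta}+\frac7{12}-\frac1{3\pi}+O(\theta).$$

At $\theta\simeq0.7$ the constant cancels more than half of the one-loop shift.

We turn to the structure factor. Nonzero frequencies contribute negligibly to $S_0$ at large $\xi$, so $S_0$ is $N_e^2$ times its classical value. The known classical expansion [7] is $S_0/\xi^2\propto t_e^2\,[1+(\pi-2)t_e+5.267\,t_e^2+\dots]$. To this order it can be written as

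$$\frac{S_0}{\xi^2}=2\pi Z_3N_e^2\left[\frac1{t_e}+1-\frac\pi2-\left(b+\frac\pi2\right)t_e\right]^{-2}, \tag{23}$$

where $Z_3$ is the universal number of Ref. [3]. Define

$$U=\frac{\pi x}2\,(w-w_\infty),\qquad E=\frac{\pi x}2\,(r_\infty-r),$$

so that $A=E-U+\pi/2$. The ground-state moment is $N_0=\tilde S-r_\infty+O(S^{-2})$, and $1/N_0=\pi xt/2$ up to relative order $S^{-2}$. Equations (16) and (18) therefore read

$$\frac{N_e}{N_0}=1+Et+U(E-xE')\,t^2,\qquad\frac1{t_e}=\frac1t+A+(b+A-B)\,t .$$

Inserting these into Eq. (23), we obtain our second result:

$$\boxed{\;\frac{S_0}{\xi^2}=\frac{Z_3}{D^2}\,\frac{N_0^2}{2\pi}\left(\frac T{\rho_s}\right)^2,\qquad D=1+(1-U)\,t-\left[B+U(1-xE')\right]t^2+O(t^3).\;} \tag{24}$$

The function $U$ is $\pi/2$ times the thermal energy per site of free magnons, in units of $T$. It falls from $\pi/2$ at $x=0$ to $2\zeta(3)/x^2$ at large $x$. *The leading correction to the amplitude therefore changes sign within the crossover.* The two limits are

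$$D_{\rm RC}=1+t-\tfrac12t^2,\qquad D_{\rm cl}=1-0.571\,t-2.145\,t^2 .$$

The first limit is universal, so it applies to $S=1/2$ when the true $\rho_s$ and $N_0$ are used.

The estimates of Ref. [3] were made with $D=1$, so they measure $Z_3/D^2$. For $S=1/2$ at $T=0.35J$ the estimate was $3.2$. With $\rho_s=0.180J$ and $c=1.657J$ [13], this temperature has $t=0.31$ and $x=6.7$. Using $D_{\rm RC}$, with the leading correction $U\simeq0.05$ in the linear term, we find $D^2\simeq1.55$. For classical spins at $T=0.8JS^2$ the estimate was $6.6$, and there $D^2\simeq0.80$. The two data points then give

$$Z_3\simeq5.0\quad(S=1/2),\qquad Z_3\simeq5.3\quad(S=\infty).$$

The factor of two is reduced to about $6\%$, with no fitted parameter.

There is also an independent value for comparison. From a scaling hypothesis, Balog and Niedermaier [14] found that the spin spectral density of the $\sigma$ model, normalized to unit one-particle residue, behaves as $4/(3\pi^2\omega)$ at large mass $\omega$. If one accepts this hypothesis and neglects the multiparticle continuum at small momenta, matching to perturbation theory gives $Z_3=\pi^2/2=4.93$. Equation (24) does not depend on this value.

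In summary, we have matched the spin-$S$ antiferromagnet to the classical magnet at two loops, for arbitrary $T/JS$. This determines the order-$t$ term of $\xi$ across the crossover, reproduces both known limits, and explains the apparent nonuniversality of $S_0/\xi^2$. Equation (7) holds for every $x$, although we have evaluated it only for $x\le2$ and $x\to\infty$. At moderate $\xi$ the classical series (17) is itself inaccurate. There Eq. (16) is best combined with the full classical correlation length, in the manner of Ref. [6].

---

[1] S. Chakravarty, B. I. Halperin, and D. R. Nelson, Phys. Rev. B **39**, 2344 (1989).

[2] P. Hasenfratz and F. Niedermayer, Phys. Lett. B **268**, 231 (1991).

[3] N. Elstner, A. Sokol, R. R. P. Singh, M. Greven, and R. J. Birgeneau, Phys. Rev. Lett. **75**, 938 (1995).

[4] P. Hasenfratz, Eur. Phys. J. B **13**, 11 (2000).

[5] B. B. Beard, V. Chudnovsky, and P. Keller-Marxer, cond-mat/9910291.

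[6] B. B. Beard, A. Cuccoli, R. Vaia, and P. Verrucchi, cond-mat/0304098. The effective-exchange picture goes back to A. Cuccoli, V. Tognetti, R. Vaia, and P. Verrucchi, Phys. Rev. Lett. **77**, 3439 (1996).

[7] M. Falcioni and A. Treves, Nucl. Phys. B **265**, 671 (1986); S. Caracciolo and A. Pelissetto, Nucl. Phys. B **420**, 141 (1994), and hep-lat/9510015.

[8] P. Hasenfratz, M. Maggiore, and F. Niedermayer, Phys. Lett. B **245**, 522 (1990).

[9] A. I. Davydychev and Y. Schröder, arXiv:2210.10593; see also arXiv:2312.17367.

[10] O. Veretin, arXiv:1306.2771.

[11] J. Igarashi, Phys. Rev. B **46**, 10763 (1992); C. J. Hamer, W. Zheng, and J. Oitmaa, Phys. Rev. B **50**, 6877 (1994).

[12] A. El Mendili and M. E. Zhitomirsky, arXiv:2602.16501.

[13] B. B. Beard, R. J. Birgeneau, M. Greven, and U.-J. Wiese, Phys. Rev. Lett. **80**, 1742 (1998).

[14] J. Balog and M. Niedermaier, hep-th/9701156.
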